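\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oE}{\overline{\mathbb{E}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hk}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vFit}{vFit}
\DeclareMathOperator{\re}{Re}

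\begin{document}

\title[Periodic measures and stability of polycyclic groups]{Periodic measures for commuting toral automorphisms and Hilbert--Schmidt stability of polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an invariant measure for commuting toral automorphisms is a limit of finitely supported invariant measures whenever its projection to the higher rank part of the action is algebraic. In particular, periodic measures are dense for every $\Z^d$-action on a torus whose irreducible factors are virtually cyclic, and every virtually polycyclic group whose weights have rank at most one is Hilbert--Schmidt stable. The main tool is a closing theorem for products of systems that evolve along different directions, which we prove by perturbing their nilfactors. Assuming the zero entropy case of the measure rigidity conjecture, we obtain a complete classification: a virtually polycyclic group is Hilbert--Schmidt stable if and only if it has no weight of modulus one and rank at least two.
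\end{abstract}

\maketitle

\section{Introduction}
\subsection*{Dense periodic measures in higher rank}
Let a group act on a compact metrizable space. We call an invariant probability measure \emph{approximable} if it is a weak-* limit of finitely supported invariant probability measures. The action has \emph{dense periodic measures} if all of its invariant probability measures are approximable.

Marcus \cite{marcus} proved this property for ergodic toral automorphisms. Yaari \cite{yaari} proved it for every automorphism of a compact abelian group that satisfies the descending chain condition (dcc) on closed invariant subgroups, and so for every single toral automorphism. Levit and Vigdorovich \cite{LV} raised the problem for several commuting toral automorphisms and showed that it governs the Hilbert--Schmidt stability of polycyclic groups. They also pointed out its relation to the measure rigidity conjecture. This paper solves the part of the problem that lies outside the scope of that conjecture, and determines the full answer that the conjecture implies.

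Let $v\mapsto T^v$ be an action of $\Z^d$ by automorphisms of $X=\T^k$. A \emph{weight} of the action is a homomorphism $\lambda:\Z^d\to\C^\times$ such that $T^vz=\lambda(v)z$ for some nonzero $z\in\C^k$ and all $v$. Its \emph{rank} is the rank of the group $\lambda(\Z^d)$, and it is \emph{neutral} if $|\lambda(v)|=1$ for all $v$. Galois conjugate weights have the same kernel. Hence the generalized eigenspaces of the weights of rank at most one determine an invariant subtorus $X_{\le1}$. We call $X/X_{\le1}$ the \emph{higher rank quotient} of $X$. A measure on a torus is \emph{algebraic} if it is a finite convex combination of Haar measures on cosets of subtori.

\begin{theorem}\label{thm main}
Let $\Z^d$ act on a torus by automorphisms. Every invariant probability measure whose projection to the higher rank quotient is algebraic is approximable. In particular, if all weights have rank at most one, then the action has dense periodic measures.
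\end{theorem}

Having dense periodic measures passes to factors, and to our knowledge it has not been established for any irreducible toral action with weights of rank at least two. So the second assertion covers every action that can be shown to have dense periodic measures without first treating such an irreducible action.

The difficulty is already visible in the action
\[
T^{(m,n)}=A^m\times A^n\times A^{m+n}\times A^{m+2n},
\]
where $A$ is a hyperbolic automorphism. Suppose that we close an orbit segment in each coordinate, with a common period $N$. On half of the square $[0,N)^2$ the third coordinate is then read at time $m+n-N$ instead of $m+n$, and its correlation with the other coordinates is lost. These correlations are not explained by eigenfunctions alone: the identity $(m+2n)^2-2(m+n)^2+m^2-2n^2=0$ produces nontrivial joinings of $2$-step nilsystems. We overcome this with the following theorem, in which partial specification is the property introduced in \cite{yaari} (see Definition \ref{def spec}).

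\begin{theorem}\label{thm product}
Let $v\mapsto U^v$ be an action of $\Z^d$ on a torus $X_0$ by unipotent automorphisms. Let $(Y_1,S_1),\dots,(Y_r,S_r)$ be dynamical systems with partial specification, and let $\ell_1,\dots,\ell_r:\Z^d\to\Z$ be surjective homomorphisms with distinct kernels. Then the action
\[
T^v=U^v\times S_1^{\ell_1(v)}\times\cdots\times S_r^{\ell_r(v)}
\]
on $X_0\times Y_1\times\cdots\times Y_r$ has dense periodic measures.
\end{theorem}

Some hypothesis like specification is needed, since products of systems with dense periodic measures can fail to have them \cite[Theorem 1.3]{yaari}. Theorem \ref{thm product} also applies to solenoids and group shifts, and it gives the following extension of Yaari's density theorem.

\begin{corollary}\label{cor dcc}
Let $S_1,\dots,S_r$ be automorphisms of compact metrizable abelian groups that satisfy the dcc, and let $\ell_1,\dots,\ell_r:\Z^d\to\Z$ be nonzero homomorphisms. Then the action $v\mapsto S_1^{\ell_1(v)}\times\cdots\times S_r^{\ell_r(v)}$ has dense periodic measures.
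\end{corollary}

The proof of Theorem \ref{thm product} uses the structure theorem of Host and Kra \cite{HK} (see also \cite{ziegler}) to locate all correlations in nilfactors. We then perturb these nilsystems to periodic ones while almost preserving their joining. The perturbation step develops Yaari's treatment of a single unipotent automorphism \cite[Section 6]{yaari}. Periodic nilsequences were used by Candela and Sisask \cite{CS} for a related purpose, namely to compare averages over linear forms in different cyclic groups. For full shifts and $X_0=0$, the statement is also related to the work of Levit and Lubotzky on permutational wreath products \cite{LL}, which we do not use.

\subsection*{Measure rigidity}
An action on a torus is \emph{irreducible} if it has no proper nontrivial invariant subtorus. Its weights are then Galois conjugate, and it is diagonalizable over $\C$. Let $E^c\subseteq\R^k$ be the span of the real and imaginary parts of the eigenvectors with neutral weights. We say that a measure has \emph{zero entropy} if it has zero entropy for every $T^v$.

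\begin{conjecture}[Measure rigidity]\label{conj}
Let $\Z^d$ act irreducibly on $\T^k$ with weights of rank at least two, and let $\mu$ be an ergodic invariant measure of zero entropy. Then $\mu$-almost every point is the sum of a torsion point and a point in the image of $E^c$.
\end{conjecture}

For $E^c=0$ this is the open case of the conjecture that originates with Furstenberg \cite{furstenberg} and with Katok and Spatzier \cite{KS}. For $E^c\ne0$ the statement allows for the invariant measures on circles and tori in $E^c$. Topological counterparts were proved by Berend \cite{berend} and, in the presence of neutral directions, by Wang \cite{wang}.

\begin{theorem}\label{thm classification}
Assume Conjecture \ref{conj}. An action of $\Z^d$ on a torus by automorphisms has dense periodic measures if and only if it has no neutral weight of rank at least two.
\end{theorem}

The genuinely partially hyperbolic $\Z^2$-action on $\T^6$ of \cite[Question 3]{LV} has such a weight. So that question has a negative answer unless Conjecture \ref{conj} fails. We do not prove any case of the conjecture, and we do not settle \cite[Questions 3 and 4]{LV} unconditionally. Every statement that depends on the conjecture says so.

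\subsection*{Hilbert--Schmidt stability}
A countable group is \emph{Hilbert--Schmidt stable} if its asymptotic homomorphisms to unitary groups are close to homomorphisms in the normalized Hilbert--Schmidt norm. For amenable groups, Hadwin and Shulman \cite{HS} showed that this holds if and only if every trace is a pointwise limit of normalized traces of finite dimensional unitary representations. Stability is known for finitely generated nilpotent groups \cite{ES,LV}, for upper triangular groups over rings of integers of unit rank one \cite{LV}, and for finitely generated abelian-by-cyclic groups \cite{yaari}. On the other hand, residually finite solvable groups can be unstable \cite{eckhardt}.

Let $\Gamma$ be virtually polycyclic. By a theorem of Mal'cev, it has a nilpotent normal subgroup $F$ such that $\Gamma/F$ is virtually abelian. Let $F=F_1\ge F_2\ge\cdots$ be the lower central series. The \emph{weights of $\Gamma$} are the weights of a free abelian subgroup of finite index in $\Gamma/F$, acting by conjugation on the spaces $(F_c/F_{c+1})\otimes\C$. We identify weights that agree on a finite index subgroup, which affects neither rank nor neutrality. The weights of positive rank do not depend on the choice of $F$ (Lemma \ref{lem weights}).

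\begin{theorem}\label{thm groups}
Let $\Gamma$ be a virtually polycyclic group.
\begin{enumerate}
\item If all weights of $\Gamma$ have rank at most one, then $\Gamma$ is Hilbert--Schmidt stable.
\item Assume Conjecture \ref{conj}. Then $\Gamma$ is Hilbert--Schmidt stable if and only if it has no neutral weight of rank at least two.
\end{enumerate}
\end{theorem}

The class in (1) is closed under taking subgroups, quotients, finite extensions and finite direct products. It contains all polycyclic nilpotent-by-cyclic groups, and all subgroups of products of upper triangular groups over rings of integers of unit rank one. Under the conjecture, stability of virtually polycyclic groups is a commensurability invariant, and it holds whenever all weights are real.

\subsection*{Liv{\v s}ic theory}
The consequence for coboundaries in \cite[Corollary 1.6]{yaari} extends as well.

\begin{corollary}\label{cor livsic}
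Consider an action of $\Z^d$ on a torus whose weights have rank at most one, or an action as in Corollary \ref{cor dcc}. A continuous function sums to zero on every finite orbit if and only if it lies in the closed linear span of the functions $g\circ T^v-g$, where $g$ is continuous and $v\in\Z^d$.
\end{corollary}

\subsection*{Outline and organization of the paper}
Section \ref{sec pre} collects standard reductions, a tracing lemma and the facts we need about nilsystems. Section \ref{sec nil} constructs the periodic perturbations of nilsystems, and Section \ref{sec product} uses them to prove Theorem \ref{thm product} and Corollary \ref{cor dcc}. Theorem \ref{thm main} is proved in Section \ref{sec tori} and Theorem \ref{thm classification} in Section \ref{sec higher}. Section \ref{sec other} contains the proofs of Theorem \ref{thm groups} and Corollary \ref{cor livsic}.

\section{Preliminaries}\label{sec pre}
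Measures are Borel probability measures, and a dynamical system is a homeomorphism of a compact metric space. For a compact abelian group $H$ we write $m_H$ for its Haar measure, $H^\circ$ for its identity component and $H[q]$ for its subgroup of points of order dividing $q$. Characters take values in the unit circle, and $\widehat\mu(\chi)=\int\chi\,d\mu$.

\subsection{Standard reductions}
\begin{lemma}\label{lem reductions}
Let a countable amenable group $\Delta$ act on a compact metrizable space, and let $\mu$ be an invariant measure.
\begin{enumerate}
\item If almost every ergodic component of $\mu$ is approximable, then so is $\mu$.
\item If $\Lambda\le\Delta$ has finite index, then $\mu$ is approximable for $\Delta$ if and only if it is approximable for $\Lambda$.
\item Continuous equivariant images of approximable measures are approximable, and having dense periodic measures passes to continuous factors.
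\end{enumerate}
\end{lemma}
\begin{proof}
The approximable measures form a closed convex set, which gives (1). For (2), average the approximating measures over $\Delta/\Lambda$. The first part of (3) is clear. The second follows because amenability allows invariant measures to be lifted from a factor.
\end{proof}

Suppose that $\Delta$ acts by automorphisms of a compact abelian Lie group. A torsion point is fixed by a subgroup of finite index, which then commutes with translation by that point. So, when proving that a measure is approximable, we may pass to a finite index subgroup, pass to an ergodic component, and translate by a torsion point. We call these steps the \emph{standard reductions}. Every component of a closed subgroup $Y$ contains a torsion point. Hence, if a measure is carried by a closed invariant subgroup $Y$, the standard reductions allow us to assume that it is carried by $Y^\circ$.

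\subsection{Partial specification}
An \emph{$M$-spaced specification} in a system $(Y,S)$ is a finite collection $\{(y_i;a_i,b_i)\}_{i=1}^s$, with $y_i\in Y$ and integers $0\le a_i<b_i$ such that $a_{i+1}-b_i\ge M$. A point $y$ \emph{$\varepsilon$-partially traces} it if, for each $i$, more than $(1-\varepsilon)(b_i-a_i)$ of the integers $n\in[a_i,b_i)$ satisfy $d(S^ny,S^ny_i)<\varepsilon$.

\begin{definition}[{\cite[Definition 4.2]{yaari}}]\label{def spec}
The system $(Y,S)$ has \emph{partial specification} if for every $c\in\N$ there is a set $P\subseteq c\N$ with bounded gaps and the following property. For every $\varepsilon>0$ there are $N_0,M\in\N$ such that, for every $M$-spaced specification and every $n\in P$ with $n\ge\max\{N_0,(1+\varepsilon)b_s\}$, some $y$ with $S^ny=y$ $\varepsilon$-partially traces the specification.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{yaari}}]\label{thm yaari}
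An ergodic automorphism of a compact metrizable abelian group that satisfies the dcc has partial specification.
\end{theorem}

A sequence $y:\Z\to Y$ is a \emph{$B$-chain} if there is $\tau$ such that $y(n+1)=Sy(n)$ whenever $n+1\not\equiv\tau\pmod B$. In the next lemma it is important that $B$ does not depend on the period of the chain.

\begin{lemma}\label{lem tracing}
Let $(Y,S)$ have partial specification and let $0<\varepsilon<1$. For all sufficiently large $B$ and every periodic $B$-chain $y$, there is a periodic point $y'$ such that the set $\{n:d(S^ny',y(n))\ge\varepsilon\}$ has density at most $\varepsilon$.
\end{lemma}
\begin{proof}
Put $\eta=\varepsilon/5$. Let $M$ correspond to $c=1$ and $\eta$ in Definition \ref{def spec}, and let $B>M/\eta$. After a shift we may assume that $\tau=0$. Apply the definition again, with $c$ a period of $y$ and with the same $\eta$, to get $P$ and $N_0$. Choose $n\in P$ with $n\ge\max\{N_0,B/\eta\}$, and put $s=\lfloor n/((1+\eta)B)\rfloor$.

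By the choice of $M$, some $y''$ $\eta$-partially traces the specification
\[
\{(S^{-jB}y(jB);\,jB,\,(j+1)B-M)\}_{j=0}^{s-1}.
\]
The single segment $(y'';0,sB)$ is $\eta$-partially traced by some $y'$ with $S^ny'=y'$. Among the times in $[0,n)$, at most $2\eta n$ lie outside $[0,sB)$, at most $\eta n$ lie in the gaps, and at most $2\eta n$ are exceptional for one of the two tracings. At every other time $t$ we have $d(S^ty',y(t))<2\eta$. Both sequences have period $n$, so the lemma follows.
\end{proof}

\subsection{Nilsystems}\label{subsec nil}
Let $G$ be a connected, simply connected nilpotent Lie group with a lattice $\Gamma$. The $\Q$-span of $\log\Gamma$ is a rational structure on the Lie algebra of $G$. We use two facts of Mal'cev \cite[Chapter II]{raghunathan}. An element with rational logarithm has a positive power in $\Gamma$. A closed connected subgroup $H$ has rational Lie algebra if $H\cap\Gamma$ is cocompact in $H$.

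\begin{theorem}[Leibman \cite{leibman2}]\label{thm leibman}
Let $\psi:\Z^d\to G$ be a homomorphism. The closure of $\psi(\Z^d)\Gamma$ in $G/\Gamma$ equals $L\Gamma/\Gamma$ for a closed subgroup $L\supseteq\psi(\Z^d)$, and the action of $\Z^d$ on it is uniquely ergodic.
\end{theorem}

For an ergodic system $(Y,\nu,S)$, the Host--Kra seminorms satisfy
\begin{equation}\label{eq hk}
\hk{f}_1=\Big|\int f\,d\nu\Big|,\qquad
\hk{f}_{t+1}^{2^{t+1}}=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\hk{\bar f\cdot f\circ S^n}_t^{2^t}.
\end{equation}

\begin{theorem}[Host--Kra \cite{HK}]\label{thm HK}
For every $m\ge1$ there is a factor $\mathcal Z_m$ of $(Y,\nu,S)$ such that a bounded function $f$ has $\hk{f}_{m+1}=0$ if and only if $\E(f|\mathcal Z_m)=0$. This factor is an inverse limit of nilsystems.
\end{theorem}

Every nilsystem embeds in a translation of a nilmanifold $G/\Gamma$ with $G$ connected and simply connected \cite{leibman1}. We always regard nilfactors as equivariant measurable maps into such nilmanifolds.

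\section{Periodic perturbations of nilsystems}\label{sec nil}
In this section we approximate a joining of nilsystems by finite orbits of nearby systems. Each nilsystem must continue to move along its own direction $\ell_i$, and the unipotent action must not be changed at all. The point of the proof is that these requirements are linear in logarithmic coordinates.

Let $U$, $X_0=\T^k$ and $\ell_1,\dots,\ell_r$ be as in Theorem \ref{thm product}, and let $Z_i=G_i/\Gamma_i$ be nilmanifolds as in Subsection \ref{subsec nil}. For $a=(a_1,\dots,a_r)\in\prod G_i$, define an action on $W=X_0\times Z_1\times\cdots\times Z_r$ by
\[
R_a^v(x,z_1,\dots,z_r)=\big(U^vx,\,a_1^{\ell_1(v)}z_1,\dots,a_r^{\ell_r(v)}z_r\big).
\]

\begin{proposition}\label{prop perturb}
Let $\nu$ be an ergodic $R_a$-invariant measure. There are $a^{(t)}\to a$ and finite $R_{a^{(t)}}$-orbits whose uniform measures converge to $\nu$.
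\end{proposition}
\begin{proof}
Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$. For $v\in\R^d$ put $N(v)=\sum_jv_j\log U^{e_j}$. The matrices $\log U^{e_j}$ are rational and nilpotent, and they commute. So $G_0=\R^d\ltimes\R^k$, where $v$ acts by $\exp N(v)$, is a nilpotent Lie group with lattice $\Gamma_0=\Z^d\ltimes\Z^k$. Its Lie algebra is $\R^d\oplus\R^k$, with $[v,x]=N(v)x$ and the usual rational structure. We identify $X_0$ with $\R^k\Gamma_0/\Gamma_0$, so that $U^v$ is left translation by $v\in\Z^d$.

Put $G=\prod_{i=0}^rG_i$ and $\Gamma=\prod_{i=0}^r\Gamma_i$. Then $W\subseteq G/\Gamma$, and $R_a^v$ is left translation by $\phi_a(v)=(v,a_1^{\ell_1(v)},\dots,a_r^{\ell_r(v)})$. Choose $g=(x,g_1,\dots,g_r)$, with $x\in\R^k$, such that the orbit of $g\Gamma$ is dense in the support of $\nu$.

For a parameter $p=(x',\xi_1,\dots,\xi_r)\in\R^k\oplus\bigoplus_{i\ge1}\operatorname{Lie}(G_i)$, put
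\[
g(p)=(x',g_1,\dots,g_r),\qquad a(p)_i=g_i\exp(\xi_i)g_i^{-1},\qquad \psi_p=g(p)^{-1}\phi_{a(p)}\,g(p).
\]
Then $\psi_p:\Z^d\to G$ is a homomorphism, and
\begin{equation}\label{eq log}
\log\psi_p(v)=\big(v+N(v)x',\ \ell_1(v)\xi_1,\dots,\ell_r(v)\xi_r\big).
\end{equation}
For each $v\in\Z^d$, this is an affine function of $p$ defined over $\Q$. Let $p_0$ be the parameter with $g(p_0)=g$ and $a(p_0)=a$, and write $\psi=\psi_{p_0}$. Let $L$ be given by Theorem \ref{thm leibman}. Then $g^{-1}_*\nu$ is the only $\psi$-invariant measure on $L\Gamma/\Gamma$.

Let $H=L^\circ$, with Lie algebra $\h$. The $H$-orbits in the compact space $L/(L\cap\Gamma)$ are open. So there are finitely many of them and each is compact. In particular, $\h$ is rational. If $l\in L$, then $\operatorname{Ad}(l)$ preserves $\h$, and so does its logarithm $\operatorname{ad}(\log l)$. Thus $\h$ is an ideal in $\R\log l+\h$, and
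\begin{equation}\label{eq coset}
\exp(\log l+\h)=lH\qquad(l\in L).
\end{equation}
The element $\psi(e_j)$ permutes the finitely many $H$-orbits, so $\psi(qe_j)H$ meets $\Gamma$ for some $q\ge1$. By \eqref{eq coset}, the affine space $\log\psi(e_j)+\h$ contains a rational point. It follows from \eqref{eq log} that
\[
\Pi=\{p:\ \log\psi_p(e_j)\in\log\psi(e_j)+\h\text{ for }j=1,\dots,d\}
\]
is an affine subspace defined over $\Q$. It contains $p_0$, so we can choose rational points $p_t\in\Pi$ that converge to $p_0$.

The commuting elements $\psi_{p_t}(e_j)$ have rational logarithms, and hence have powers in $\Gamma$. Therefore the $\psi_{p_t}$-orbit of the identity coset is finite. By \eqref{eq coset} these elements lie in $L$, so the orbit is contained in $L\Gamma/\Gamma$. Let $\nu_t$ be its uniform measure. Any limit point of $(\nu_t)$ is a $\psi$-invariant measure on $L\Gamma/\Gamma$, so $\nu_t\to g^{-1}_*\nu$. Finally, $g(p_t)_*\nu_t$ is the uniform measure on the $R_{a(p_t)}$-orbit of $g(p_t)\Gamma\in W$, and it converges to $\nu$.
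\end{proof}

\section{Products of rank one systems}\label{sec product}
We now prove Theorem \ref{thm product}. Write $\oE_n$ for $\limsup_N\frac1N\sum_{n=1}^N$. For a measure preserving $\Z^d$-action and a bounded function $F$, write $D_vF=\bar F\cdot F\circ T^v$. The operators $D_v$ commute and are multiplicative. The mean ergodic theorem gives
\begin{equation}\label{eq vdc}
\Big|\int F\,d\mu\Big|^2\le\lim_{N\to\infty}\frac1N\sum_{n=1}^N\int D_{nv}F\,d\mu\le\oE_n\Big|\int D_{nv}F\,d\mu\Big|,
\end{equation}
since the middle term is the squared norm of the projection of $F$ to the $T^v$-invariant functions.

Let $\mu$ be an ergodic measure for the action in Theorem \ref{thm product}. Its marginal $\mu_i$ on $Y_i$ is $S_i$-ergodic. Put $m=\dim X_0+r$, and let $\mathcal Z^i$ be the factor $\mathcal Z_m$ of $(Y_i,\mu_i,S_i)$. The next lemma is an instance of the usual Cauchy--Schwarz argument for characteristic factors.

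\begin{lemma}\label{lem characteristic}
For bounded measurable functions $f_0$ on $X_0$ and $f_i$ on $Y_i$,
\[
\int f_0\otimes f_1\otimes\cdots\otimes f_r\,d\mu=\int f_0\otimes\E(f_1|\mathcal Z^1)\otimes\cdots\otimes\E(f_r|\mathcal Z^r)\,d\mu .
\]
\end{lemma}
\begin{proof}
Put $F=f_0\otimes\cdots\otimes f_r$. It suffices to show that $\int F\,d\mu=0$ if $\E(f_j|\mathcal Z^j)=0$ for some $j\ge1$. By linearity and approximation, we may assume that $f_0$ is a character and that $|f_i|=1$ for $i\ne j$.

Choose $v_1,\dots,v_m\in\Z^d$ with $b_t=\ell_j(v_t)>0$, such that the list contains an element of $\ker\ell_i$ for each $i\notin\{0,j\}$. The operator $D_{n_1v_1}\cdots D_{n_mv_m}$ sends each such $f_i$ to $1$. It also sends $f_0$ to $1$, because a product of at least $\dim X_0$ commuting nilpotent endomorphisms of $X_0$ is zero. For $n\in\Z$, write $\partial_nf=\bar f\cdot f\circ S_j^n$. Iterating \eqref{eq vdc} and using Jensen's inequality, we get
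\begin{align*}
\Big|\int F\,d\mu\Big|^{2^m}
&\le\oE_{n_1}\cdots\oE_{n_m}\Big|\int\partial_{b_1n_1}\cdots\partial_{b_mn_m}f_j\,d\mu_j\Big|\\
&\le b_1\cdots b_m\,\oE_{n_1}\cdots\oE_{n_m}\Big|\int\partial_{n_1}\cdots\partial_{n_m}f_j\,d\mu_j\Big|
\le b_1\cdots b_m\,\hk{f_j}_{m+1}^{2^m}.
\end{align*}
The last inequality follows from \eqref{eq hk} and Cauchy--Schwarz by induction on $m$. The right-hand side vanishes by Theorem \ref{thm HK}.
\end{proof}

The proof of Theorem \ref{thm product} has three steps.
\begin{enumerate}
\item We replace each $Y_i$ by a nilfactor, and approximate the resulting joining by a finite orbit of a perturbed action.
\item Over this finite orbit we choose random orbit segments in each $Y_i$, independently for different $i$.
\item We trace the resulting periodic chains by periodic points.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm product}]
By Lemma \ref{lem reductions} we may take $\mu$ ergodic. For $0\le i\le r$, fix a finite set $\mathcal F_i$ of continuous functions on the $i$th factor, bounded by $1$ in absolute value. Let $0<\varepsilon<1$. We will find a finitely supported invariant measure that integrates every $F=f_0\otimes\cdots\otimes f_r$, $f_i\in\mathcal F_i$, to within $(5r+1)\varepsilon$ of $\int F\,d\mu$. This suffices by the Stone--Weierstrass theorem.

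Choose $0<\eta<\varepsilon$ such that the functions in $\mathcal F_1,\dots,\mathcal F_r$ vary by less than $\varepsilon$ between points at distance less than $\eta$. Fix $B$ such that Lemma \ref{lem tracing} holds with $\eta$ for all the systems $Y_i$.

\smallskip\noindent\emph{Step 1.}
By Theorem \ref{thm HK} and martingale convergence, there are nilfactors $\pi_i:(Y_i,\mu_i,S_i)\to(Z_i,\nu_i,a_i)$ with the following property. For $f\in\mathcal F_i$, the conditional expectation $g_f=\E(f|Z_i)$ satisfies $\|g_f\circ\pi_i-\E(f|\mathcal Z^i)\|_1<\varepsilon$. Let $\nu$ be the image of $\mu$ in $W=X_0\times\prod Z_i$. It is ergodic for $R_a$, and Lemma \ref{lem characteristic} gives
\begin{equation}\label{eq first}
\Big|\int F\,d\mu-\int f_0\otimes g_{f_1}\otimes\cdots\otimes g_{f_r}\,d\nu\Big|\le r\varepsilon.
\end{equation}

Let $(\mu_{i,z})_{z\in Z_i}$ be the disintegration of $\mu_i$ over $\pi_i$. Then $\mu_{i,z}(f\circ S_i^j)=g_f(a_i^jz)$ for almost every $z$. Approximate $z\mapsto\mu_{i,z}$ by a simple function whose values are finitely supported measures. Then approximate the indicators of its level sets in $L^1$ by a continuous partition of unity. This gives a continuous map $z\mapsto\kappa_{i,z}$, with values in the probability measures on a fixed finite subset of $Y_i$, such that
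\[
\int\big|\kappa_{i,z}(f\circ S_i^j)-g_f(a_i^jz)\big|\,d\nu_i(z)<\varepsilon\qquad(f\in\mathcal F_i,\ 0\le j<B).
\]
For $b\in G_i$ and $f\in\mathcal F_i$, define
\[
g_{f,b}(z)=\frac1B\sum_{j=0}^{B-1}\kappa_{i,b^{-j}z}(f\circ S_i^j).
\]
This function is jointly continuous in $b$ and $z$, it is bounded by $1$, and $\|g_{f,a_i}-g_f\|_{L^1(\nu_i)}<\varepsilon$. By Proposition \ref{prop perturb} and \eqref{eq first}, there are $b=(b_1,\dots,b_r)$ and a point $(x,z_1,\dots,z_r)$ with finite $R_b$-orbit, whose uniform measure $\nu'$ satisfies
\begin{equation}\label{eq second}
\Big|\int F\,d\mu-\int f_0\otimes g_{f_1,b_1}\otimes\cdots\otimes g_{f_r,b_r}\,d\nu'\Big|\le(2r+1)\varepsilon
\end{equation}
for all our test functions $F$.

\smallskip\noindent\emph{Step 2.}
Let $N$ be a multiple of $B$ such that $N\Z^d$ fixes $(x,z_1,\dots,z_r)$. Since $\ell_i$ is surjective, $b_i^Nz_i=z_i$. We construct random $N$-periodic $B$-chains $y_i:\Z\to Y_i$, independently for different $i$. Choose $\tau_i\in\Z/B\Z$ uniformly. For each $n\in\Z/N\Z$ with $n\equiv\tau_i\pmod B$, choose $y_i(n)$ with law $\kappa_{i,b_i^nz_i}$, and put $y_i(n+j)=S_i^jy_i(n)$ for $0\le j<B$. There are only finitely many possible outcomes.

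For fixed $n$, the residue of $n-\tau_i$ modulo $B$ is uniform. Hence $\E f(y_i(n))=g_{f,b_i}(b_i^nz_i)$. By independence,
\begin{equation}\label{eq third}
\E\bigg[\frac1{N^d}\sum_{v\in(\Z/N\Z)^d}f_0(U^vx)\prod_{i=1}^rf_i\big(y_i(\ell_i(v))\big)\bigg]
=\int f_0\otimes g_{f_1,b_1}\otimes\cdots\otimes g_{f_r,b_r}\,d\nu'.
\end{equation}

\smallskip\noindent\emph{Step 3.}
For each outcome, Lemma \ref{lem tracing} provides periodic points $y_i'\in Y_i$ that trace the chains $y_i$. The point $(x,y_1',\dots,y_r')$ has a finite $T$-orbit. Let $N'$ be a common multiple of all the periods involved. If $v$ is uniform in $(\Z/N'\Z)^d$, then $\ell_i(v)$ is uniform in $\Z/N'\Z$. So the mean of $F$ over this orbit differs from the average inside the expectation in \eqref{eq third} by at most $r(\varepsilon+2\eta)\le3r\varepsilon$. The expectation of the uniform measure on the orbit is a finitely supported invariant measure. By \eqref{eq second} and \eqref{eq third}, it is the required approximation.
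\end{proof}

\begin{proof}[Proof of Corollary \ref{cor dcc}]
Let $(Y,S)$ satisfy the dcc. Its dual $M$ is then a Noetherian module over $\Z[u^{\pm1}]$. So there is a polynomial $f=(u^n-1)^n$ whose kernel $M_0$ contains the kernel of every $(u^s-1)^t$ with $s,t\ge1$. In particular $\ker f^2=\ker f$, so $fM\cap M_0=0$ and $M$ embeds in $M/fM\oplus M/M_0$. The first summand is a finitely generated abelian group on which $u^n$ is unipotent. The second has no nonzero periodic element, so its dual is ergodic. Thus $Y$ is a factor of the product of a compact abelian Lie group, on which $S^n$ is unipotent, and an ergodic system satisfying the dcc.

Apply this to each $S_i$. By Lemma \ref{lem reductions} and the standard reductions, it suffices to treat the product of a unipotent action on a torus with ergodic systems $S_i^{\ell_i(v)}$. Ergodicity and the dcc are preserved by nonzero powers and by finite products. We may therefore merge the factors with proportional $\ell_i$, and then assume that each $\ell_i$ is surjective. Theorems \ref{thm yaari} and \ref{thm product} complete the proof.
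\end{proof}

\section{Commuting toral automorphisms}\label{sec tori}
A toral action whose weights have rank at most one need not have the form in Theorem \ref{thm product}, because the kernel of a weight may act by nontrivial unipotent matrices. We show that, whenever this makes a difference, the measure is invariant under a subtorus that can be factored out. The higher rank part is removed in the same way.

Call an action \emph{split} if every weight has torsion-free image and $X=X_0\times X_1\times\cdots\times X_r\times X_\infty$ is a product of invariant tori such that:
\begin{itemize}
\item the action on $X_0$ is unipotent;
\item for $1\le i\le r$, all weights of $X_i$ have the same kernel $\Lambda_i$, where $\Z^d/\Lambda_i\cong\Z$ and the $\Lambda_i$ are distinct;
\item all weights of $X_\infty$ have rank at least two.
\end{itemize}
Put $\Lambda_0=\Z^d$, so that $\Lambda_i$ acts unipotently on $X_i$ for $0\le i\le r$. An action remains split if we pass to a finite index subgroup, or replace a factor by an invariant subtorus or a quotient. For $j\ne0$, some $T^v$ has no root of unity as an eigenvalue on $X_j$. Hence the periodic points of $X_j$ and of its quotients are exactly the torsion points.

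\begin{lemma}\label{lem invariance}
Let $\mu$ be an invariant measure for a split action. Suppose that $j=\infty$, or that $1\le j\le r$ and $X_\infty=0$. Let $H\le X_j$ be an invariant subtorus. If the marginal of $\mu$ on $X_j$ is invariant under translation by $H$, then so is $\mu$.
\end{lemma}
\begin{proof}
Let $0\le i\le r$ with $i\ne j$. No weight of $X_j$ is trivial on $\Lambda_i$. Since the weights have torsion-free image, their kernels meet $\Lambda_i$ in subgroups of infinite index. So there is $v_i\in\Lambda_i$ outside all these kernels. For $n\ge1$, the endomorphism $T^{nv_i}-1$ is nilpotent on $X_i$ and maps $H$ onto $H$.

Suppose that $\widehat\mu(\chi)\ne0$ for a character $\chi$ that is nontrivial on $H$. By \eqref{eq vdc}, there is $n\ge1$ such that $\chi\circ(T^{nv_i}-1)$ also has a nonzero Fourier coefficient. This character is again nontrivial on $H$. Repeat the step $\dim X_i$ times for each $i\ne j$. We obtain a character with nonzero Fourier coefficient that depends only on the $X_j$-coordinate and is nontrivial on $H$. This contradicts the invariance of the marginal.
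\end{proof}

\begin{proposition}\label{prop rank one}
A split action with $X_\infty=0$ has dense periodic measures.
\end{proposition}
\begin{proof}
We use induction on $\dim X$. Let $\mu$ be ergodic. For $1\le j\le r$ and $v\in\Lambda_j$, let $H_{j,v}(x)$ be the identity component of the closed subgroup of $X_j$ generated by $(T^v-1)x_j$. This is a measurable equivariant map to the countable set of subtori of $X_j$. By ergodicity it almost surely takes values in one finite orbit.

\smallskip\noindent\emph{Case 1: $H_{j,v}(x)\ne0$ almost surely, for some $j$ and $v$.}
Pass to a finite index subgroup $\Lambda$ and to an ergodic component, still denoted by $\mu$, such that $H_{j,v}(x)$ is almost surely a fixed $\Lambda$-invariant subtorus $H\ne0$. Choose $q\ge1$ with $qv\in\Lambda$.

Let $\chi$ be a character of $X_j$ that is nontrivial on $H$. Since $T^v$ is unipotent on $X_j$, we have $\chi(T^{nv}x_j)=e^{2\pi iP_x(n)}$ for a real polynomial $P_x$. For almost every $x$, the value $\chi((T^v-1)x_j)$ has infinite order, so $P_x(1)-P_x(0)$ is irrational. By Weyl's theorem, the averages of $e^{2\pi iP_x(qn)}$ over $n$ tend to zero. Integrating over $x$ gives $\widehat\mu(\chi)=0$. Thus the marginal of $\mu$ on $X_j$ is $H$-invariant, and by Lemma \ref{lem invariance} so is $\mu$.

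By induction, the image of $\mu$ in $X/H$ is a limit of finitely supported $\Lambda$-invariant measures $\bar\nu_n$. Periodic points of $X_j/H$ are torsion points, and they lift to torsion points of $X_j$. So each $\bar\nu_n$ lifts to a finitely supported $\Lambda$-invariant measure $\nu_n$ on $X$. The measures $\nu_n*m_{H[s]}$ are finitely supported and $\Lambda$-invariant, and they tend to $\nu_n*m_H$ as $s\to\infty$. An $H$-invariant measure depends continuously on its image in $X/H$, so $\nu_n*m_H\to\mu$. Hence $\mu$ is approximable.

\smallskip\noindent\emph{Case 2: $H_{j,v}(x)=0$ almost surely, for all $j$ and all $v\in\Lambda_j$.}
Now $(T^v-1)x_j$ is almost surely a torsion point, and its order is an invariant function of $x$. Applying this to bases of the $\Lambda_j$, we find $q\ge1$ such that $\mu$ is carried by $X_0\times\prod K_j$, where
\[
K_j=\{y\in X_j:\ q(T^v-1)y=0\text{ for all }v\in\Lambda_j\}.
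\]
The group $\Lambda_j$ acts trivially on the torus $K_j^\circ$. By the standard reductions we may assume that $\mu$ is carried by $X_0\times\prod K_j^\circ$. The acting group then acts on $K_j^\circ$ through an infinite cyclic quotient, generated by an ergodic automorphism, and these quotients have distinct kernels. Theorems \ref{thm yaari} and \ref{thm product} show that $\mu$ is approximable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
After passing to a finite index subgroup, all weights have torsion-free image. Grouping the generalized eigenspaces, we obtain invariant subtori $X_0,\dots,X_r,X_\infty$ of $X$. Their product $\widetilde X$ carries a split action, and addition defines a finite covering $\widetilde X\to X$.

Let $\mu$ be the given measure, and let $\tilde\mu$ be its unique lift that is invariant under the kernel of this covering. It suffices to approximate $\tilde\mu$. The kernel projects onto $X_\infty\cap X_{\le1}$ in the last coordinate. So the marginal of $\tilde\mu$ on $X_\infty$ is the uniform lift of an algebraic measure under the covering $X_\infty\to X/X_{\le1}$. In particular, it is algebraic.

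Haar measures on distinct cosets of subtori are mutually singular. Hence the finitely many cosets that occur in this marginal are permuted by the action, and we may assume that each is invariant. Such a coset $t+H$ is a fixed point in $X_\infty/H$, so we can take $t$ to be a torsion point. Its Haar measure is ergodic for every finite index subgroup. By the standard reductions, we may therefore assume that the marginal is $m_H$ for one invariant subtorus $H$. We then replace $X_\infty$ by $H$.

Lemma \ref{lem invariance} now gives $\tilde\mu=\mu'\times m_H$, where $\mu'$ is an invariant measure on $X_0\times\cdots\times X_r$. The measure $\mu'$ is approximable by Proposition \ref{prop rank one}, and $m_H=\lim_sm_{H[s]}$. Hence their product is approximable.
\end{proof}

\section{Higher rank factors}\label{sec higher}
In this section we deduce Theorem \ref{thm classification}. The first ingredient is the classification of measures of positive entropy.

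\begin{theorem}[Einsiedler--Lindenstrauss {\cite[Theorem 1.1]{EL}}]\label{thm EL}
Let $\Z^d$ act on a torus $X$ with no virtually cyclic factor, and let $\mu$ be ergodic. There is a finite index subgroup $\Lambda$ such that $\mu$ is an average of finitely many $\Lambda$-ergodic measures $\mu_j$ with the following property. Each $\mu_j$ is invariant under translation by a closed $\Lambda$-invariant subgroup $H_j$, and its image in $X/H_j$ has zero entropy.
\end{theorem}

\begin{proposition}\label{prop algebraic}
Assume Conjecture \ref{conj}. If all weights of a toral action have rank at least two and none is neutral, then every ergodic measure is algebraic.
\end{proposition}
\begin{proof}
By Theorem \ref{thm EL}, it suffices to show that an ergodic measure $\nu$ of zero entropy for such an action has finite support. We use induction on the dimension. Let $X'$ be a maximal proper invariant subtorus. The action on $X/X'$ is irreducible and has $E^c=0$. By the conjecture, the image of $\nu$ is carried by torsion points, and hence by one finite orbit. So for a suitable finite index subgroup, each of the finitely many ergodic components of $\nu$ is a translate, by a torsion point, of an ergodic measure of zero entropy on $X'$. The induction hypothesis applies to these.
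\end{proof}

For the converse, we show that the conjecture prevents finite orbits from concentrating near $0$. The idea of summing periodic points that are mostly small comes from Einsiedler's construction of invariant measures in positive characteristic \cite{einsiedler}. Write $\|x\|$ for the distance from $x$ to $0$ in a flat metric.

\begin{lemma}\label{lem isolation}
Assume Conjecture \ref{conj}, and suppose that all weights of a toral action on $X$ have rank at least two. Then there is $c>0$ such that every approximable measure $\mu$ satisfies
\begin{equation}\label{eq isolation}
\int\|x\|\,d\mu(x)\ge c\,\mu(X\setminus\{0\}).
\end{equation}
\end{lemma}
\begin{proof}
Let $\Omega=\varprojlim(\Z/n\Z)^d$, with Haar measure and the action of $\Z^d$ by translations. This action is ergodic, it has zero entropy, and its eigenvalues have finite order. We claim that there are only countably many equivariant measurable maps $\Psi:\Omega\to X$, up to null sets.

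We first show, by induction on $\dim X$, that $q\Psi=0$ for some $q\ge1$. Let $X'$ be a maximal proper invariant subtorus, and let $\bar\Psi$ be the induced map to the irreducible system $X/X'$. The space $E^c$ of this system is a proper subspace, since otherwise all eigenvalues would be roots of unity by Kronecker's theorem. By irreducibility it contains no nonzero lattice point, so it injects into $X/X'$.

By the conjecture and ergodicity, there is $q\ge1$ such that $q\bar\Psi$ takes values in the image of $E^c$. It therefore lifts to an equivariant measurable map $\Omega\to E^c$. The coordinates of this map in a complex eigenbasis are eigenfunctions on $\Omega$ whose eigenvalues have infinite order, so they vanish. Hence $q\Psi$ takes values in $X'$, and the induction hypothesis applies.

Thus $\Psi$ takes values in a finite set $X[q]$, and it is invariant under $n\Z^d$ for some $n$. It then agrees almost everywhere with a function on $(\Z/n\Z)^d$. This proves the claim.

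Suppose that there are nonzero points $x_n$ with finite orbits, such that the mean $\varepsilon_n$ of $\|\cdot\|$ over the orbit of $x_n$ tends to $0$. We may assume that $\varepsilon_{n+1}\le\varepsilon_n/3$. The map $v\mapsto T^vx_n$ extends to a continuous equivariant map $\Psi_n:\Omega\to X$ with $\int\|\Psi_n\|=\varepsilon_n>0$. For each $A\subseteq\N$, the series $\Psi_A=\sum_{n\in A}\Psi_n$ converges almost everywhere to an equivariant map. If $n$ is the least element of $A\triangle A'$, then
\[
\int\|\Psi_A-\Psi_{A'}\|\ge\varepsilon_n-\sum_{s>n}\varepsilon_s\ge\varepsilon_n/2>0.
\]
So there are uncountably many distinct maps $\Psi_A$, contrary to the claim.

It follows that \eqref{eq isolation} holds, with a uniform $c>0$, for finitely supported invariant measures. It passes to limits because $X\setminus\{0\}$ is open.
\end{proof}

The next statement is formulated for virtually abelian groups, as required in Section \ref{sec other}. The weights of such an action on a compact abelian Lie group are those of a free abelian subgroup of finite index, acting on the identity component.

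\begin{proposition}\label{prop obstruction}
Assume Conjecture \ref{conj}. Let a finitely generated virtually abelian group $\Delta$ act by automorphisms of a compact abelian Lie group $X$, with a neutral weight of rank at least two. Then every neighborhood of $0$ carries an ergodic invariant measure that is not approximable.
\end{proposition}
\begin{proof}
Let $\Lambda\cong\Z^d$ be a normal subgroup of finite index. Let $X'$ be the higher rank quotient of $X^\circ$ for $\Lambda$, and let $c$ be given by Lemma \ref{lem isolation} for $X'$. Multiplication by $|X/X^\circ|$, followed by the quotient map, is a $\Lambda$-equivariant homomorphism $\pi:X\to X'$.

Let $E$ be the subspace of the Lie algebra of $X$ spanned by the real and imaginary parts of the eigenvectors whose weights are neutral and of rank at least two. It is nonzero and $\Delta$-invariant, and the derivative of $\pi$ is injective on it. The group $\Lambda$ acts on $E$ with bounded orbits. Hence so does $\Delta$, which therefore preserves a Euclidean norm on $E$.

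The image $K$ in $X$ of a sufficiently small sphere in $E$ is a compact invariant subset of the given neighborhood, and $0<\|\pi(x)\|<c$ on $K$. Let $\mu$ be an ergodic invariant measure on $K$. Then $\pi_*\mu$ violates \eqref{eq isolation}, so $\mu$ is not approximable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm classification}]
If there is no neutral weight of rank at least two, then by Proposition \ref{prop algebraic} every ergodic measure has an algebraic projection to the higher rank quotient. Theorem \ref{thm main} then applies. The converse is Proposition \ref{prop obstruction}.
\end{proof}

\begin{remark}
The construction above also has an unconditional consequence. Suppose that an irreducible action with a neutral weight of rank at least two, such as the one in \cite[Question 3]{LV}, has dense periodic measures. The invariant measures on small spheres in $E^c$ show that \eqref{eq isolation} fails for every $c>0$. So one of the maps $\Psi_A$ takes infinitely many values, and the action has a nonatomic invariant measure that is a factor of the odometer $\Omega$.
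\end{remark}

\section{Proofs of the other main results}\label{sec other}
Let $\Gamma$ be virtually polycyclic, with $F$ and $F_c$ as in the introduction.

\begin{lemma}\label{lem weights}
Let $\Gamma_0\le\Gamma$ have finite index, and let $B\le A$ be normal subgroups of $\Gamma_0$ with $A/B$ abelian. Suppose that $\Gamma_0$ acts on $A/B$ through a virtually abelian group. Then every weight of positive rank on $(A/B)\otimes\C$ is a weight of $\Gamma$.
\end{lemma}
\begin{proof}
Filter $A/B$ by the images of the subgroups $A\cap F_c$. The top quotient $A/(A\cap F)B$ is a section of the virtually abelian group $\Gamma/F$, so a finite index subgroup of $\Gamma_0$ acts trivially on its complexification. Each of the other quotients is a subquotient of some $F_c/F_{c+1}$ as a $\Gamma_0$-module.
\end{proof}

Write $\vFit(L)$ for the maximal virtually nilpotent normal subgroup of a virtually polycyclic group $L$. We use the following criterion.

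\begin{theorem}[Levit--Vigdorovich {\cite[Theorem H]{LV}}]\label{thm LV}
Let $\Gamma$ be virtually polycyclic. Suppose that every quotient $L$ of every finite index subgroup of $\Gamma$ acts with dense periodic measures on the Pontryagin dual of the center of $\vFit(L)$. Then $\Gamma$ is Hilbert--Schmidt stable.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm groups}]
Let $L$ be a quotient of a finite index subgroup $\Gamma_0$, and let $Z$ be the center of $\vFit(L)$. The image of $F\cap\Gamma_0$ lies in $\vFit(L)$, so $L$ acts on $Z$ through a virtually abelian group. By Lemma \ref{lem weights}, the weights of positive rank on the Lie group $\widehat Z$ are inverses of weights of $\Gamma$. The standard reductions leave us with an action of some $\Z^d$ on the torus $\widehat Z^\circ$. It has dense periodic measures by Theorem \ref{thm main} in case (1), and by Theorem \ref{thm classification} if the condition in (2) holds. Theorem \ref{thm LV} gives stability in both cases.

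For the converse in (2), assume Conjecture \ref{conj}, and suppose that a neutral weight of rank at least two occurs on $F_c/F_{c+1}$. Let $X$ be the dual of this group. Choose a finite nonempty set $\Sigma\subseteq F_c$ that contains a generating set of $F_j$ for every $j\ge c$. By Proposition \ref{prop obstruction}, there is an ergodic $\Gamma$-invariant measure $\mu$ on $X$ that is not approximable and is supported so close to $0$ that
\begin{equation}\label{eq small}
\sum_{g\in\Sigma}\big(1-\re\widehat\mu(g)\big)<1.
\end{equation}
Here $\widehat\mu$ is regarded as a function on $F_c$. Its extension by zero is a trace on $\Gamma$.

Suppose that $\Gamma$ is stable. By the Hadwin--Shulman criterion, $\widehat\mu$ lies in the closed convex hull of the functions $(\tr\circ\rho)|_{F_c}$, where $\rho$ is a finite dimensional irreducible unitary representation of $\Gamma$ and $\tr$ is the normalized trace. All these functions are $\Gamma$-invariant traces on $F_c$. The function $\widehat\mu$ is extreme among such traces: both terms of a proper convex decomposition equal $1$ on $F_{c+1}$, so they come from invariant measures on $X$, and $\mu$ is ergodic. By Milman's converse to the Krein--Milman theorem, there are irreducible representations $\rho_n$ with $\tr\circ\rho_n\to\widehat\mu$ on $F_c$.

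We claim that $\rho_n$ is trivial on $F_{c+1}$ for large $n$. For such $n$, inequality \eqref{eq small} holds with $\tr\circ\rho_n$ in place of $\widehat\mu$. It then holds for some irreducible constituent $\sigma$ of $\rho_n|_F$. In particular, $\tr\sigma(g)\ne0$ for all $g\in\Sigma$.

Let $j\ge c$, and suppose that $\sigma$ is trivial on $F_{j+2}$. By Schur's lemma, $\sigma(F_{j+1})$ consists of scalars. For $g\in\Sigma\cap F_j$ and $h\in F$, take traces in
\[
\sigma(hgh^{-1})=\sigma(hgh^{-1}g^{-1})\,\sigma(g).
\]
Since $\tr\sigma(g)\ne0$, the scalar $\sigma(hgh^{-1}g^{-1})$ equals $1$. So $\sigma(F_j)$ is central in $\sigma(F)$, and $\sigma$ is trivial on $F_{j+1}$. By descending induction, $\sigma$ is trivial on $F_{c+1}$. The $F_{c+1}$-fixed vectors of $\rho_n$ thus form a nonzero $\Gamma$-invariant subspace, which proves the claim.

It follows that $(\tr\circ\rho_n)|_{F_c}$ is the Fourier transform of a finitely supported invariant measure on $X$. These measures converge to $\mu$, a contradiction.
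\end{proof}

\begin{proof}[Proof of Corollary \ref{cor livsic}]
The annihilator of the functions $g\circ T^v-g$ consists of the invariant complex measures, which are linear combinations of invariant probability measures. By the Hahn--Banach theorem, a continuous function lies in their closed span if and only if it has integral zero for every invariant probability measure. By Theorem \ref{thm main} or Corollary \ref{cor dcc}, it is enough to check this for the uniform measures on finite orbits.
\end{proof}

\end{document}
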